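\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\TV}{\mathbf{TV}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathbf{loc}}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\Cc}{\mathbf{C}^{\infty}_{\mathbf{c}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oo}[1]{\mathopen] #1 \mathclose[}

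\begin{document}

\title{\textbf{A slow vehicle in traffic: A short proof of well-posedness
for a mildly non-local model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Sylla's well-posedness theorem for a
conservation law whose flux is constrained along the path of a slow vehicle.
Uniqueness comes from a maximum principle for the cumulative number of cars.
Existence and $\BV$ regularity come from one monotonicity property of the
finite volume scheme. No traces, germs or earlier well-posedness results are
used. Existence, uniqueness and convergence of the scheme are obtained for
every Lipschitz flux and every integrable datum. The $\BV$ bound requires a
transversality property which the original proof also uses, and an example
shows that it cannot be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

In the traffic model of Delle Monache and Goatin \cite{DMG14}, the density
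$\rho$ of cars solves the Lighthill--Whitham--Richards equation, and the flow
overtaking a bus located at $y(t)$ is capped by a point constraint of the kind
studied in \cite{CG07}. The speed of the bus depends on a trace of $\rho$,
which makes uniqueness delicate \cite{DMG17, LP19}. Sylla \cite{Sylla}
replaced this trace by a weighted average:
\begin{equation}
  \label{A}
  \dot y(t) = \omega\left(\int_\R \rho(x+y(t),t)\,\mu(x)\dd x\right).
  \tag{A}
\end{equation}
His main result, \cite[Theorem 3.3]{Sylla}, states that for $\BV$ data the
resulting problem has a unique admissible weak solution, and that this solution
stays in $\BV$. The proof constructs it by time splitting, using the theory of
\cite{AGS10} at each step. It bounds the total variation through a second
approximation, the Godunov scheme, by adapting the analysis of Canc\`es and
Seguin \cite{CS12}. It obtains uniqueness from traces, the germs of
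\cite{AKR11}, and estimates on the dependence upon the flux \cite{DMG17}. The
later paper \cite{Sylla2}, on prescribed trajectories, also relies on traces
and germs.

We replace these tools by two observations. The first concerns the primitive
$u$ of $\rho$. The constraint is a one-sided bound on $u(0,\cdot)$, and the
right-hand side of \eqref{A} is Lipschitz in $u$ for the supremum norm. Testing
the entropy inequality with a truncation of $u$ leads to a maximum principle,
hence to uniqueness. The second concerns the scheme. Add up the downward jumps
of the discrete density, but at the bus do not count the densities whose flux
exceeds the constraint. A time step cannot increase this sum. This gives the
$\BV$ bound and, after averaging over the level of the constraint, compactness
in general. The only results we take for granted are basic ones of real
analysis, such as the theorems of Ascoli and Kolmogorov--Riesz and Gronwall's
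lemma.

The main result is Theorem~\ref{main}. Along the way we recover the stability
estimates of \cite[Theorem 2.4]{Sylla} and the existence and convergence
statements of \cite[Theorems 3.2, 4.8, 4.10]{Sylla}, with no assumption on the
shape of the flux. One point in \cite{Sylla} needs a correction. Its $\BV$ bound
uses that the derivative of the flux does not vanish below the maximal flow.
For concave fluxes this follows from the stated hypotheses. In general it does
not, and the $\BV$ assertion is then false. We therefore make the condition
explicit, in the weaker form \eqref{T}. It plays no role in existence or
uniqueness.

Several ingredients have a history. Cumulative counts are classical in traffic
theory \cite{Newell}. Conservation laws with an interface are related to
Hamilton--Jacobi equations on a junction in \cite{CFGM, FIM}, for
time-independent fluxes and through the theory of germs. De Lellis, Otto and
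Westdickenberg \cite{DOW} derived viscosity inequalities for Burgers' equation
by integrating over level sets of the potential, and Lemma~\ref{touch} is in
that spirit. The comparison argument is that of Crandall and Lions \cite{CL83},
with time treated at a coarser scale than space, as in the tangential
regularizations of \cite{BC}. The scheme is the one of \cite{AGS10, Sylla}, and
its standard properties go back to \cite{CM80, CT80, AGS10, ADRR}. Total
variations corrected at the constraint appear in \cite{CG07, CS12} for
bell-shaped fluxes. Lemma~\ref{descent} is a form of that idea which fits into
Harten's argument \cite{Harten}. The arguments we need are all given below.

Section~\ref{S2} recalls the model and proves uniqueness. Section~\ref{S3}
proves convergence of the scheme, and thereby existence. Section~\ref{S4}
treats $\BV$ regularity and $\Lp1$ stability. The appendix contains the
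counterexample, which the proofs do not use.

\section{Model, admissible solutions and uniqueness}
\label{S2}

\subsection{The problem seen from the bus}

Fix $R,T,\Sigma>0$. Our standing assumptions are the following:
\begin{itemize}
  \item $f:[0,R]\to\R$ is Lipschitz and $f(0)=f(R)=0$;
  \item $\omega:\R\to[0,\Sigma]$ and $Q:[0,\Sigma]\to\R^+$ are Lipschitz, and
        $\mu\in\Lp1\cap\BV(\R)$;
  \item $\rho_o\in\Lp1(\R,[0,R])$ and $y_o\in\R$.
\end{itemize}
They hold in \cite{Sylla}, with $\Sigma=\|\omega\|_\infty$ and $\omega$ extended
by constants. Put $F(s,\rho)=f(\rho)-s\rho$. In coordinates attached to the bus,
the problem is
\begin{equation}
  \label{P}
  \left\{
  \begin{aligned}
    &\p_t\rho+\p_x F(\dot y,\rho)=0, &\qquad& \rho(x,0)=\rho_o(x+y_o),\\
    &F(\dot y,\rho)|_{x=0}\le Q(\dot y),\\
    &\dot y(t)=\omega\left(\int_\R\rho(x,t)\mu(x)\dd x\right), && y(0)=y_o.
  \end{aligned}
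  \right.
\end{equation}
We write $|E|$ for Lebesgue measure, $a^\pm=\max\{\pm a,0\}$, and we set
\[
  \ell=R+\|Q'\|_\infty,\qquad m=\|\omega'\|_\infty\TV(\mu).
\]
Thus $F(s,k)$, $Q(s)$ and their difference are $\ell$-Lipschitz in $s$. If $v$
is bounded and Lipschitz, then $|\int v'\mu|\le\TV(\mu)\|v\|_\infty$: replace
$v'$ by a difference quotient and transfer the quotient to $\mu$. Hence, for
bounded Lipschitz functions $v$ and $\tilde v$,
\begin{equation}
  \label{weight}
  \left|\omega\left(\int_\R v'\mu\right)
       -\omega\left(\int_\R\tilde v'\mu\right)\right|
  \le m\|v-\tilde v\|_\infty .
\end{equation}

\subsection{Solutions and their potentials}

Let $\Phi_s(a,k)=\operatorname{sign}(a-k)\,(F(s,a)-F(s,k))$. The notion of
solution is that of \cite[Definitions 2.1 and 2.2]{Sylla}.

\begin{definition}
  Let $\rho\in\Ck{}([0,T],\Lloc(\R))$ take values in $[0,R]$, with
  $\rho(\cdot,0)=\rho_o(\cdot+y_o)$. Introduce the continuous functions
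  \[
    s(t)=\omega\left(\int_\R\rho(x,t)\mu(x)\dd x\right),\qquad q(t)=Q(s(t)),
    \qquad \cR(t,k)=\big(F(s(t),k)-q(t)\big)^+ .
  \]
  The pair $(\rho,y)$ is an \emph{admissible weak solution} of \eqref{P} if
  $y(t)=y_o+\int_0^t s$ and the following hold for all $0\le\tau<\tau'\le T$.

  (i) For all $k\in[0,R]$ and all nonnegative $\varphi\in\Cc(\R\times\R^+)$,
  \begin{equation}
    \label{EI}
    \int_\tau^{\tau'}\!\!\int_\R
      \big(|\rho-k|\p_t\varphi+\Phi_{s}(\rho,k)\p_x\varphi\big)\dd x\dd t
    -\left[\int_\R|\rho-k|\varphi\dd x\right]_\tau^{\tau'}
    +2\int_\tau^{\tau'}\cR(t,k)\varphi(0,t)\dd t\ge0 .
  \end{equation}

  (ii) For some fixed $\varphi\in\Cc(\R)$ with $\varphi(0)=1$ and all
  nonnegative $\psi\in\Ck\infty([0,T])$,
  \begin{equation}
    \label{CI}
    -\int_\tau^{\tau'}\!\!\int_0^{\infty}
      \big(\rho\varphi\psi'+F(s,\rho)\varphi'\psi\big)\dd x\dd t
    +\left[\psi\int_0^\infty\rho\varphi\dd x\right]_\tau^{\tau'}
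    \le\int_\tau^{\tau'}q\psi\dd t .
  \end{equation}
  The solution is \emph{$\BV$-regular} if also
  $\rho\in\Lp\infty(\oo{0,T},\BV(\R))$.
\end{definition}

Since $\cR(t,0)=\cR(t,R)=0$, the choices $k=0$ and $k=R$ in \eqref{EI} show that
$\p_t\rho+\p_xF(s,\rho)=0$ in distributions. So there is a unique Lipschitz
function $u$ on $\R\times[0,T]$, the \emph{potential} of the solution, such that
\begin{equation}
  \label{pot}
  \p_xu=\rho,\qquad \p_tu=-F(s,\rho),\qquad
  u(x,0)=\int_{-\infty}^x\rho(z,0)\dd z .
\end{equation}
It is bounded, and $\p_xu(\cdot,t)=\rho(\cdot,t)$ for every $t$ by continuity in
time. In particular $\rho(t)$ is bounded in $\Lp1(\R)$. Insert \eqref{pot} in
the left-hand side of \eqref{CI} and integrate by parts to remove the
derivatives from $u$. All terms containing $\varphi'$ cancel, and what remains
equals $-\int_\tau^{\tau'}\psi(t)\,\p_tu(0,t)\dd t$. Therefore, when \eqref{pot}
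holds, condition (ii) is equivalent to
\begin{equation}
  \label{count}
  u(0,\tau)-u(0,\tau')\le\int_\tau^{\tau'}q(t)\dd t,
  \qquad 0\le\tau<\tau'\le T .
\end{equation}

\subsection{Uniqueness of admissible weak solutions}

We first show that the potential satisfies viscosity inequalities.

\begin{lemma}
  \label{touch}
  Let $u$ be the potential of an admissible weak solution and let $\phi$ be of
  class $\Ck1$. Suppose that $u-\phi$ has a local extremum at
  $P=(x_0,t_0)\in\R\times\oo{0,T}$, and put $k=\p_x\phi(P)$, $p=\p_t\phi(P)$.
  Then $k\in[0,R]$, and

  (i) at a maximum, either $p+F(s(t_0),k)\le0$, or $x_0=0$ and $p+q(t_0)\le0$;

  (ii) at a minimum, $p+F(s(t_0),k)\ge0$.
\end{lemma}

\begin{proof}
  We have $k\in[0,R]$ because $0\le\p_xu\le R$. Let $e=1$ at a maximum and
  $e=-1$ at a minimum. We claim that
  \begin{equation}
    \label{claim}
    \gamma:=e\big(p+F(s(t_0),k)\big)\le\cR(t_0,k)\,\1_{\{x_0=0\}} .
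  \end{equation}
  We may assume $\gamma>0$. After adding a quadratic polynomial to $\phi$, we
  may also assume that on a small closed disc $B$ centered at $P$, the function
  $e(u-\phi)$ vanishes at $P$ and is negative elsewhere. For small $\delta>0$,
  \[
    w=\big(e(u-\phi)+\delta\big)^+\1_B
  \]
  is Lipschitz with compact support. By mollification it is allowed in
  \eqref{EI}. The nonempty open set $\Omega=\{w>0\}$ shrinks to $P$ as
  $\delta\to0$. The gradient of $w$ vanishes a.e.\ outside $\Omega$, while a.e.\
  in $\Omega$,
  \[
    \p_xw=e(\rho-k)+o(1),\qquad
    \p_tw=-e\big(F(s,\rho)-F(s,k)\big)-\gamma+o(1),
  \]
  with $o(1)$ uniform on $\Omega$. As $F$ is Lipschitz, this gives the
  cancellation
  \[
    |\rho-k|\,\p_tw+\Phi_s(\rho,k)\,\p_xw=(-\gamma+o(1))\,|\rho-k|
    \quad\text{a.e.\ in }\Omega .
  \]
  Let $I=\iint_\Omega|\rho-k|$. From $\iint\p_tw=0$ we get
  $(\gamma+o(1))|\Omega|=O(I)$. Hence $I>0$ and $|\Omega|=O(I)$, so that
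  \[
    2\int_0^Tw(0,t)\dd t\le\iint|\p_xw|\le(1+o(1))\,I .
  \]
  If $x_0\ne0$, the left-hand side is zero for small $\delta$. Thus \eqref{EI}
  with $\varphi=w$ yields
  \[
    0\le\big(-\gamma+\cR(t_0,k)\1_{\{x_0=0\}}+o(1)\big)\,I ,
  \]
  which proves \eqref{claim}. This gives (i). It also gives (ii), unless $x_0=0$
  and $F(s(t_0),k)>q(t_0)$. In that case, minimality and \eqref{count} show that
  for small $h>0$,
  \[
    \phi(0,t_0)-\phi(0,t_0-h)\ge u(0,t_0)-u(0,t_0-h)\ge-\int_{t_0-h}^{t_0}q .
  \]
  So $p\ge-q(t_0)>-F(s(t_0),k)$.
\end{proof}

\begin{theorem}
  \label{unique}
  The potentials of two admissible weak solutions $(\rho,y)$ and
  $(\tilde\rho,\tilde y)$ satisfy
  \[
    \|u(t)-\tilde u(t)\|_\infty\le\exp(\ell mt)\,\|u(0)-\tilde u(0)\|_\infty,
    \qquad 0\le t\le T .
  \]
  In particular, for given initial data, \eqref{P} has at most one admissible
  weak solution.
\end{theorem}

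\begin{proof}
  Let $M_0=\|u(0)-\tilde u(0)\|_\infty$. By symmetry, \eqref{weight} and
  Gronwall's lemma, it suffices to prove that
  $u(x,t)-\tilde u(x,t)\le M_0+\ell\int_0^t|s-\tilde s|$ everywhere. If this
  fails, there is $\eta>0$ such that $u-\tilde u-\chi>M_0$ at some point with
  $t<T$, where
  \[
    \chi(t)=\ell\int_0^t|s-\tilde s|+\frac{\eta}{T-t}.
  \]
  For small $\eps>0$, let $(x,t,z,\tau)$ maximize
  \[
    u(x,t)-\tilde u(z,\tau)-\chi(t)-\frac{(x-z)^2}{2\eps^3}
    -\frac{(t-\tau)^2}{2\eps}-\eps\sqrt{1+x^2}
  \]
  over $x,z\in\R$, $0\le t<T$, $0\le\tau\le T$. The maximum exists since $u$ and
  $\tilde u$ are bounded, and it exceeds $M_0$. Replacing $z$ by $x$, or $\tau$
  by $t$, shows that $|x-z|=O(\eps^3)$ and $|t-\tau|=O(\eps)$. Hence
  \[
    M_0<u(x,t)-\tilde u(z,\tau)-\chi(t)
    \le M_0+2\|F\|_\infty t+O(\eps)-\frac{\eta}{T-t},
  \]
  so $t$ and $\tau$ stay in a compact subset of $\oo{0,T}$ as $\eps\to0$.

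  Put $k=(x-z)/\eps^3$ and $p=(t-\tau)/\eps$. Lemma~\ref{touch}~(ii) for
  $\tilde u$ gives $p+F(\tilde s(\tau),k)\ge0$. Lemma~\ref{touch}~(i) for $u$
  leaves two cases.

  \emph{Case 1: $p+\chi'(t)+F(s(t),k')\le0$, where $|k'-k|\le\eps$.} Then
  \[
    \chi'(t)\le F(\tilde s(\tau),k)-F(s(t),k')\le\ell|s(t)-\tilde s(t)|+o(1).
  \]

  \emph{Case 2: $x=0$ and $p+\chi'(t)+q(t)\le0$.} Replacing $(z,\tau)$ by
  $(0,\tau-\eps^2)$ does not increase the maximized function. Together with
  \eqref{count}, this gives
  \[
    p\,\eps^2+\frac{\eps^3}{2}\ge\tilde u(z,\tau)-\tilde u(0,\tau-\eps^2)
    \ge-R|z|-\int_{\tau-\eps^2}^{\tau}\tilde q .
  \]
  Since $|z|=O(\eps^3)$, we get $-p\le\tilde q(t)+o(1)$. Therefore
  \[
    \chi'(t)\le\tilde q(t)-q(t)+o(1)\le\ell|s(t)-\tilde s(t)|+o(1).
  \]

  Both cases contradict $\chi'\ge\ell|s-\tilde s|+\eta/T^2$ for small $\eps$.
\end{proof}

\section{Existence through a finite volume scheme}
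\label{S3}

\subsection{The scheme and its basic properties}

Let $x_j=j\Delta x$, $t^n=n\Delta t$ and $N=\lfloor T/\Delta t\rfloor$, the ratio
$\lambda=\Delta t/\Delta x$ being fixed. We identify a sequence
$(\rho_j)_{j\in\Z}$ with the function equal to $\rho_j$ on $\oo{x_j,x_{j+1}}$.
Let $\cX$ be the set of summable sequences with values in $[0,R]$.

For each $s\in[0,\Sigma]$ and $j\in\Z$, choose a Lipschitz numerical flux
$G^s_j(a,b)$ on $[0,R]^2$, nondecreasing in $a$, nonincreasing in $b$, with
$G^s_j(k,k)=F(s,k)$. We impose the CFL condition
\[
  \sup_j\|\p_aG_j^s\|_\infty+\sup_j\|\p_bG_j^s\|_\infty\le L
  \quad\text{for all }s,\qquad \lambda L\le1 .
\]
In particular $F(s,\cdot)$ is $L$-Lipschitz. An example is the Rusanov flux
\begin{equation}
  \label{rusanov}
  G^s_j(a,b)=\frac{F(s,a)+F(s,b)}{2}+\frac L4\,(a-b),
  \qquad L=2(\|f'\|_\infty+\Sigma).
\end{equation}
For $q\ge0$, one step of the scheme is the map
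\[
  (H_{s,q}\rho)_j=\rho_j-\lambda\big(g_{j+1}(\rho)-g_j(\rho)\big),\qquad
  g_j(\rho)=
  \begin{cases}
    G^s_j(\rho_{j-1},\rho_j), & j\ne0,\\
    \min\{G^s_0(\rho_{-1},\rho_0),q\}, & j=0 .
  \end{cases}
\]
Taking the minimum with $q$ preserves monotonicity and Lipschitz bounds. So the
CFL condition makes $H=H_{s,q}$ order preserving, and in every cell
\begin{equation}
  \label{order}
  |H\rho-H\sigma|\le H(\rho\vee\sigma)-H(\rho\wedge\sigma),
\end{equation}
where $\vee$ and $\wedge$ denote maximum and minimum. The constants $0$ and $R$
are fixed by $H$, and $|g_j(\rho)|\le L(\rho_{j-1}\vee\rho_j)$. Hence $H$ maps
$\cX$ to $\cX$ and preserves the integral. We integrate \eqref{order} and note
that $q$ enters $g_0$ only. This gives, on $\cX$,
\begin{equation}
  \label{contract}
  \|H_{s,q}\rho-H_{s,\tilde q}\sigma\|_1
  \le\|\rho-\sigma\|_1+2\Delta t\,|q-\tilde q| .
\end{equation}

The scheme for \eqref{P} starts from the cell averages $\rho^0$ of
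$\rho_o(\cdot+y_o)$ and reads
\begin{equation}
  \label{scheme}
  s^n=\omega\left(\int_\R\rho^n\mu\right),\qquad q^n=Q(s^n),\qquad
  \rho^{n+1}=H_{s^n,q^n}\rho^n .
\end{equation}
Write $g_j^n$ for the fluxes of this step. The piecewise linear functions
$u^n(x)=\int_{-\infty}^x\rho^n$ satisfy
\begin{equation}
  \label{dpot}
  u^{n+1}(x_j)-u^n(x_j)=-\Delta t\,g_j^n .
\end{equation}
From this and \eqref{weight},
\begin{equation}
  \label{lip}
  \|u^{n+1}-u^n\|_\infty\le LR\,\Delta t,\qquad
  |s^{n+1}-s^n|\le K\Delta t,\qquad K:=mLR .
\end{equation}

\subsection{A variation that does not increase}

Let $E(s,q)=\{k\in[0,R]:F(s,k)>q\}$ be the set of densities whose flux is too
large. With the convention that $\oo{b,a}$ is empty when $a\le b$, define for
$E=E(s,q)$ and $\rho\in\cX$
\[
  W_E(\rho)=\sum_{j\in\Z}\theta_j(\rho_{j-1},\rho_j),\qquad
  \theta_j(a,b)=
  \begin{cases}
    (a-b)^+, & j\ne0,\\
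    \big|\,\oo{b,a}\setminus E\,\big|, & j=0 .
  \end{cases}
\]
Since $\rho$ tends to $0$ at infinity, its downward jumps add up to
$\TV(\rho)/2$. Therefore, with $\triangle$ denoting symmetric difference,
\begin{equation}
  \label{W}
  \TV(\rho)-2R\le2W_E(\rho)\le\TV(\rho),\qquad
  |W_E(\rho)-W_{E'}(\rho)|\le|E\triangle E'| .
\end{equation}

\begin{lemma}
  \label{descent}
  If $E=E(s,q)$ and $\rho\in\cX$, then $W_E(H_{s,q}\rho)\le W_E(\rho)$.
\end{lemma}

\begin{proof}
  Write $F=F(s,\cdot)$ and extend it to $\R$ by constants, which adds no point to
  $\{F>q\}$. Split the update of each cell between its two interfaces:
  \[
    (H\rho)_j=\rho_j+\alpha_{j+1}+\beta_j,\qquad
    \alpha_j=\lambda\big(F(\rho_{j-1})-g_j\big),\qquad
    \beta_j=\lambda\big(g_j-F(\rho_j)\big).
  \]
  Fix $j$ and put $a=\rho_{j-1}$, $b=\rho_j$, $a^*=a+\alpha_j$, $b^*=b+\beta_j$.
  We claim that
  \begin{equation}
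    \label{local}
    \theta_j(a^*,b^*)=\theta_j(a,b)-\alpha_j^--\beta_j^+ .
  \end{equation}
  The function $\theta_j$ is $1$-Lipschitz in each variable, nondecreasing in
  the first and nonincreasing in the second. So the claim implies
  \[
    \theta_j\big((H\rho)_{j-1},(H\rho)_j\big)
    =\theta_j(a^*+\beta_{j-1},b^*+\alpha_{j+1})
    \le\theta_j(a,b)-\alpha_j^--\beta_j^++\beta_{j-1}^++\alpha_{j+1}^- ,
  \]
  and the lemma follows by summing over $j$.

  To prove \eqref{local}, let $G=G_j^s(a,b)$. Let $a^\circ=a+\lambda(F(a)-G)$ and
  $b^\circ=b+\lambda(G-F(b))$ be the unconstrained values of $a^*$ and $b^*$.
  Monotonicity and the CFL condition give $a^\circ-a=c_1(b-a)$ and
  $b-b^\circ=c_2(b-a)$ with $c_1,c_2\ge0$ and $c_1+c_2\le1$. Thus
  $a,a^\circ,b^\circ,b$ is a monotone sequence.

  \emph{Case 1: $g_j=G$.} Here $a^*=a^\circ$ and $b^*=b^\circ$. If $a\le b$, every
  term of \eqref{local} vanishes. If $a>b$, then \eqref{local} is the identity
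  $a^*-b^*=a-b+\alpha_j-\beta_j$. This holds for $j=0$ too, because
  $F\le G\le q$ on $[b,a]$, so that $E$ does not meet this interval.

  \emph{Case 2: $j=0$ and $g_0=q<G$.} Now $\alpha_0=\lambda(F(a)-q)$ and
  $\beta_0=\lambda(q-F(b))$. Since $F$ is $L$-Lipschitz and $\lambda L\le1$,
  \begin{equation}
    \label{sign}
    \begin{aligned}
      &F-q\text{ has the sign of }\alpha_0
        \text{ at points }k\text{ with }|k-a|<|\alpha_0|,\\
      &F-q\text{ has the sign of }-\beta_0
        \text{ at points }k\text{ with }|k-b|<|\beta_0| .
    \end{aligned}
  \end{equation}
  If $a\le b$, then $F(a),F(b)\ge G>q$, so $\alpha_0>0>\beta_0$. Moreover
  $\oo{b^*,a^*}\subset\mathopen]b^*,b]\cup[a,a^*\mathclose[\subset E$ by
  \eqref{sign}, and again every term of \eqref{local} vanishes. If $a>b$, then
  $a^*>a^\circ\ge b^\circ>b^*$. Using oriented integrals and \eqref{sign},
  \[
    \theta_0(a^*,b^*)-\theta_0(a,b)
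    =\int_a^{a^*}\1_{\{F\le q\}}+\int_{b^*}^{b}\1_{\{F\le q\}}
    =-\alpha_0^--\beta_0^+ . \qedhere
  \]
\end{proof}

Applying the lemma and \eqref{W} at each step gives the variation bound.

\begin{corollary}
  \label{tv}
  Let $s^n\in[0,\Sigma]$ and $q^n\ge0$ be arbitrary, and put $E^n=E(s^n,q^n)$. If
  $\sigma^0\in\cX$ and $\sigma^{n+1}=H_{s^n,q^n}\sigma^n$, then
  \[
    \TV(\sigma^n)\le\TV(\sigma^0)+2R+2\sum_{i<n}|E^{i+1}\triangle E^i| .
  \]
\end{corollary}

\subsection{Compactness and convergence}

The last sum may be large, but a small shift of the constraint brings it under
control. Set $C_*=R\ell K$.

\begin{lemma}
  \label{shift}
  Let $\rho^n,s^n,q^n$ be given by \eqref{scheme}, and let $\sigma^0\in\cX$ and
  $\delta>0$. There is $c\in\oo{0,\delta}$ such that the sequence
  $\sigma^{n+1}=H_{s^n,q^n+c}\,\sigma^n$ satisfies, for $n\le N$,
  \[
    \|\rho^n-\sigma^n\|_1\le\|\rho^0-\sigma^0\|_1+2\delta T,\qquad
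    \TV(\sigma^n)\le\TV(\sigma^0)+2R+2C_*T/\delta .
  \]
\end{lemma}

\begin{proof}
  The first bound holds for every $c\in\oo{0,\delta}$ by \eqref{contract}. Let
  $E^n_c=E(s^n,q^n+c)$. A point $k$ lies in $E_c^{n+1}\triangle E_c^n$ only if $c$
  lies between $F(s^n,k)-q^n$ and $F(s^{n+1},k)-q^{n+1}$. By \eqref{lip}, these
  two numbers differ by at most $\ell K\Delta t$. Fubini's theorem gives
  \[
    \int_0^\delta\sum_{n<N}|E_c^{n+1}\triangle E_c^n|\dd c\le C_*T .
  \]
  Choose $c$ where the sum is at most its mean, and apply Corollary~\ref{tv}.
\end{proof}

Let $\rho_\Delta,u_\Delta,s_\Delta$ be equal to $\rho^n,u^n,s^n$ on
$[t^n,t^{n+1}\mathclose[$, and let $y_\Delta(t)=y_o+\int_0^ts_\Delta$.

\begin{theorem}
  \label{conv}
  Problem \eqref{P} has an admissible weak solution $(\rho,y)$. As
  $\Delta x\to0$, we have $\rho_\Delta(t)\to\rho(t)$ in $\Lloc(\R)$,
  $s_\Delta(t)\to\dot y(t)$ and $y_\Delta(t)\to y(t)$, uniformly on $[0,T]$.
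\end{theorem}

\begin{proof}
  \emph{Compactness.} Given $\delta>0$, choose $\sigma_o\in\BV(\R,[0,R])$ within
  $\delta$ of $\rho_o(\cdot+y_o)$ in $\Lp1$. Apply Lemma~\ref{shift} to its cell
  averages. We find a constant $C_\delta$, independent of the mesh, such that
  \begin{equation}
    \label{modulus}
    \|\rho^n(\cdot+h)-\rho^n\|_1\le2\delta(1+2T)+C_\delta|h|,
    \qquad n\le N,\ h\in\R .
  \end{equation}
  By the Kolmogorov--Riesz theorem, all the $\rho_\Delta(t)$ lie in one compact
  subset of $\Lloc(\R)$. By \eqref{lip} and Ascoli's theorem, a subsequence of
  $u_\Delta$ converges locally uniformly to a Lipschitz function $u$. Put
  $\rho(t)=\p_xu(\cdot,t)$. Whenever $t_\Delta\to t$, the functions
  $\rho_\Delta(t_\Delta)$ converge to $\rho(t)$ in distributions, hence in
  $\Lloc$ by compactness. Therefore $\rho\in\Ck{}([0,T],\Lloc)$, the convergence is
  uniform in $t$, and $\rho(0)=\rho_o(\cdot+y_o)$. Since $\mu$ is bounded and
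  integrable, $s_\Delta\to s=\omega(\int\rho\mu)$ and
  $y_\Delta\to y=y_o+\int_0^{\,\cdot}s$ uniformly.

  \emph{Entropy inequalities.} Fix $k\in[0,R]$ and put
  $\cR^n=(F(s^n,k)-q^n)^+$. The $n$th step changes the constant sequence $k$ only
  in the cells $j=-1,0$, and there by $\pm\lambda\cR^n$. So \eqref{order} with
  $\sigma=k$ gives
  \[
    |\rho_j^{n+1}-k|\le|\rho_j^n-k|-\lambda(\Phi_{j+1}^n-\Phi_j^n)
    +\lambda\cR^n\1_{\{j=-1,0\}},
  \]
  where $\Phi_j^n=g_j(\rho^n\vee k)-g_j(\rho^n\wedge k)$. Multiply by
  $\varphi_j^n\Delta x$, where $\varphi_j^n=\varphi(x_j,t^n)\ge0$. Sum over $j$ and
  over $n_0\le n<n_1$, with $n_0=\lfloor\tau/\Delta t\rfloor$ and
  $n_1=\lfloor\tau'/\Delta t\rfloor$. Summation by parts yields
  \begin{multline*}
    \sum_{n,j}\Big(|\rho_j^{n+1}-k|(\varphi_j^{n+1}-\varphi_j^n)\Delta x
      +\Phi_j^n(\varphi_j^n-\varphi_{j-1}^n)\Delta t\Big)\\
    -\Big[\sum_j|\rho_j^n-k|\varphi_j^n\Delta x\Big]_{n_0}^{n_1}
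    +\sum_n\cR^n(\varphi_{-1}^n+\varphi_0^n)\Delta t\ge0 .
  \end{multline*}
  The numerical fluxes are bounded, so the interface $j=0$ contributes
  $O(\Delta x)$ to the first sum. For $j\ne0$, consistency gives
  \begin{equation}
    \label{consist}
    |g_j^n-F(s^n,\rho_j^n)|+|\Phi_j^n-\Phi_{s^n}(\rho_j^n,k)|
    \le2L|\rho_j^n-\rho_{j-1}^n| .
  \end{equation}
  By \eqref{modulus}, $\sum_j|\rho_j^n-\rho_{j-1}^n|\Delta x\to0$ uniformly in
  $n$. Each term therefore converges to its counterpart in \eqref{EI}.

  \emph{Constraint.} In the same way, \eqref{dpot} and \eqref{consist} give
  $\p_tu=-F(s,\rho)$ in the limit, so \eqref{pot} holds. Moreover
  $u^n(0)-u^{n+1}(0)=\Delta t\,g_0^n\le\Delta t\,q^n$. Summing over $n$ and passing
  to the limit gives \eqref{count}, which is equivalent to \eqref{CI}.

  Thus $(\rho,y)$ is an admissible weak solution. By Theorem~\ref{unique}, it
  does not depend on the subsequence, so the whole family converges.
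\end{proof}

\section{Well-posedness for BV data}
\label{S4}

\subsection{Propagation of BV regularity}

The $\BV$ bound holds when the flux crosses the level of the constraint
transversally:
\begin{equation}
  \label{T}
  F(s,k)=Q(s)\quad\Longrightarrow\quad
  f\text{ is }\Ck1\text{ near }k\text{ in }[0,R]\text{ and }f'(k)\ne s .
  \tag{T}
\end{equation}

\begin{theorem}
  \label{main}
  Under the standing assumptions, Problem \eqref{P} has exactly one admissible
  weak solution. If $\rho_o\in\BV(\R)$ and \eqref{T} holds, this solution is
  $\BV$-regular. More precisely, for a constant $C$ independent of the initial
  data,
  \[
    \TV(\rho(t))\le\TV(\rho_o)+2R+Ct,\qquad 0\le t\le T .
  \]
\end{theorem}

\begin{proof}
  The first assertion combines Theorems~\ref{unique} and~\ref{conv}. For the
  second, put $E_s=E(s,Q(s))$ and fix $s_0\in[0,\Sigma]$. By \eqref{T} and
  compactness, the roots of $F(s_0,\cdot)=Q(s_0)$ are covered by finitely many
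  relatively open intervals $I_1,\dots,I_J$ on which $f$ is $\Ck1$ and
  $|f'-s|\ge c_0>0$ for all $s$ near $s_0$. Outside these intervals, the sign of
  $F(s,k)-Q(s)$ does not depend on $s$ near $s_0$. So for $s,s'$ near $s_0$,
  \[
    E_s\triangle E_{s'}\subset
    \bigcup_{i=1}^J\big\{k\in I_i:|F(s,k)-Q(s)|\le\ell|s-s'|\big\},
  \]
  a set of measure at most $2J\ell|s-s'|/c_0$. By compactness of $[0,\Sigma]$,
  there is $\Lambda$ such that $|E_s\triangle E_{s'}|\le\Lambda|s-s'|$ for all
  $s,s'$. Corollary~\ref{tv} and \eqref{lip} now give
  \[
    \TV(\rho^n)\le\TV(\rho_o)+2R+2\Lambda Kt^n ,
  \]
  and the total variation is lower semicontinuous in $\Lloc$.
\end{proof}

\begin{remark}
  \label{hyp}
  In \cite[Theorem 3.3]{Sylla} it is assumed, besides our standing assumptions,
  that $f$ is bell-shaped, that $F(s,\cdot)$ has its maximum at a point
  $\overline\rho_s>0$ and is $\Ck1$ away from it, and that
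  $Q(s)\le\max F(s,\cdot)-\eps$ for some $\eps>0$. The roots of
  $F(s,\cdot)=Q(s)$ then differ from $\overline\rho_s$, so $f$ is $\Ck1$ near them.
  If $f$ is concave, \eqref{T} follows, since a critical point of $F(s,\cdot)$ is
  a maximum. For general $f$, the proof of \cite[Lemma A.4]{Sylla} takes
  $|\p_\rho F|$ to be at least a constant $\mathrm C_0>0$ wherever
  $0\le F\le\max F(s,\cdot)-\eps$, and this implies \eqref{T}. So
  Theorem~\ref{main} covers every case to which that proof applies. In the
  remaining cases it still gives existence and uniqueness, and the appendix shows
  that $\BV$ regularity can fail.
\end{remark}

\subsection{Stability with respect to the initial data}

The estimates of \cite[Theorem 2.4]{Sylla} also follow from the scheme, and they
do not require \eqref{T}.

\begin{theorem}
  \label{stab}
  Let $(\rho,y)$ be a $\BV$-regular solution with data $(\rho_o,y_o)$, and let
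  $(\tilde\rho,\tilde y)$ be an admissible weak solution with data
  $(\tilde\rho_o,\tilde y_o)$. Put
  $D_o=|y_o-\tilde y_o|\TV(\rho_o)+\|\rho_o-\tilde\rho_o\|_1$. There is $C>0$,
  depending only on the model and on $M=\sup_t\TV(\rho(t))$, such that with
  $\kappa=C\|\omega'\|_\infty\|\mu\|_\infty$ and for $0\le t\le T$,
  \[
    \|\rho(t)-\tilde\rho(t)\|_1\le D_o\exp(\kappa t),\qquad
    |y(t)-\tilde y(t)|\le|y_o-\tilde y_o|+\frac{D_o}{C}\big(\exp(\kappa t)-1\big).
  \]
\end{theorem}

\begin{proof}
  We use the flux \eqref{rusanov}. Replacing $s$ by $\tilde s$ changes
  $g_j(\sigma)$ by $(s-\tilde s)(\sigma_{j-1}+\sigma_j)/2$ when $j\ne0$, and by an
  amount between $0$ and this value when $j=0$. Hence
  \begin{equation}
    \label{speed}
    \|H_{s,q}\sigma-H_{\tilde s,q}\sigma\|_1
    \le\Delta t\,\big(\TV(\sigma)+2R\big)|s-\tilde s| .
  \end{equation}
  Let $D(t)=\|\rho(t)-\tilde\rho(t)\|_1$ and fix $[t_0,t_0+h]\subset[0,T]$. Start
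  the scheme at time $t_0$ from the cell averages of $\rho(t_0)$ and of
  $\tilde\rho(t_0)$. By Theorems~\ref{unique} and~\ref{conv}, the two
  approximations converge to $\rho$ and $\tilde\rho$. Apply Lemma~\ref{shift} to
  the first one, with $\sigma^0=\rho^0$ and with both $T$ and $\delta$ replaced by
  $h$. Then
  \[
    \|\rho^n-\sigma^n\|_1\le2h^2,\qquad \TV(\sigma^n)\le M+2R+2C_* .
  \]
  With $C=M+4R+2C_*+2\|Q'\|_\infty$, inequalities \eqref{contract} and
  \eqref{speed} give
  \[
    \|\sigma^{n+1}-\tilde\rho^{n+1}\|_1\le\|\sigma^n-\tilde\rho^n\|_1
    +\Delta t\,\big(2h+C|s^n-\tilde s^n|\big).
  \]
  Sum over $n$ and let $\Delta x\to0$, using Fatou's lemma:
  \[
    D(t_0+h)\le D(t_0)+4h^2+C\int_{t_0}^{t_0+h}|s-\tilde s| .
  \]
  Adding these bounds over finer and finer partitions of $[0,t]$ yields
  $D(t)\le D(0)+C\int_0^t|s-\tilde s|$. Finally, $D(0)\le D_o$ and
  $|s-\tilde s|\le\|\omega'\|_\infty\|\mu\|_\infty D$. Gronwall's lemma gives the
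  first estimate, and integrating $|s-\tilde s|$ gives the second.
\end{proof}

\appendix

\section{On the transversality condition}

We give data that satisfy all the hypotheses stated in
\cite[Theorem 3.3]{Sylla}, but for which $\TV(\rho(t))=\infty$ at every time
$t>0$. Take $R=3$, $T<1/24$, $y_o=0$, and
\[
  f(\rho)=
  \begin{cases}
    \rho+\rho^4, & 0\le\rho\le1,\\
    3-\rho, & 1\le\rho\le3,
  \end{cases}
  \qquad \omega(\xi)=1-\frac\xi3\ \text{ on }[0,3],\qquad \mu=\1_{[1,2]},
\]
with $\rho_o=3\cdot\1_{[-1,0]\cup[2,3]}$. Let $r(z)=z\sin^2(1/z)$ on
$\mathopen]0,1]$ and $r(0)=0$. Then $0\le r(z)\le z$, $|r'(z)|\le2/z$ and
$\max r<1$, and $r$ has infinite variation near $0$. Define
\[
  Q(s)=F(s,r(z))=z\,r(z)+r(z)^4,\qquad z=1-s\in[0,1].
\]
The derivative of $Q$ with respect to $z$ is $r+(z+4r^3)r'$, which is bounded.
Every $F(s,\cdot)$ is bell-shaped, smooth away from $\overline\rho_s=1$, and has
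maximum $1+z\ge Q(s)+1-\max r^4$. So the hypotheses listed in Remark~\ref{hyp}
hold, while \eqref{T} fails at $(s,k)=(1,0)$.

Put $y(t)=1-\exp(-t)$, $s=\dot y=1-y$, $q=Q(s)$ and
$\widehat\rho=(3-q)/(1+s)\in[1,3]$. In the road coordinate $X=x+y(t)$, define
$\rho$ at time $t$ as follows.
\begin{itemize}
  \item It equals $3$ on $\oo{-1,-t}\cup\oo{2,3-t}$ and $1$ on $\oo{3-t,3+2t}$.
  \item For $0<\tau<t$, it equals $\widehat\rho(\tau)$ at $y(\tau)-(t-\tau)$.
  \item For $0<\tau<t$, it equals $r(y(\tau))$ at
        $X(\tau,t)=y(\tau)+(t-\tau)\big(1+4r(y(\tau))^3\big)$.
  \item It vanishes elsewhere.
\end{itemize}
The second and third items transport boundary values along characteristics. The
second fills $\oo{-t,y(t)}$. For the third, with $z=y(\tau)$,
\[
  \p_\tau X=-z-4r^3+12(t-\tau)\,r^2r'\,\dot y(\tau)\le-z(1-24T)<0 .
\]
These characteristics therefore fill $\oo{y(t),t}$ without crossing, and $\rho$
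is continuous at $X=t$. Away from the bus, the jumps are stationary shocks from
$0$ to $3$, contact discontinuities of speed $-1$ in the linear range of $f$, and
a shock from $1$ to $0$ of speed $2$. All satisfy Oleinik's chord condition.

At the bus, the left and right values $a=\widehat\rho(t)$ and $b=r(y(t))<a$
both have flux $q(t)$, which gives \eqref{count}. The difference
$\Phi_s(b,k)-\Phi_s(a,k)$ equals $2(F(s,k)-q)$ for $b<k<a$ and vanishes
otherwise. It is thus at most $2\cR(t,k)$, which gives \eqref{EI}. Finally, the
support of $\mu$ corresponds to $1+y\le X\le2+y$, so $\int\rho\mu=3y$ and
$\omega(3y)=\dot y$.

Hence $(\rho,y)$ is the admissible weak solution. For every $t>0$, the variation
of $\rho(t)$ is at least that of $r$ on $\oo{0,y(t)}$, which is infinite.

\begin{thebibliography}{99}
\small

\bibitem{ADRR}
B.~Andreianov, C.~Donadello, U.~Razafison and M.~D. Rosini.
Qualitative behaviour and numerical approximation of solutions to conservation
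laws with non-local point constraints on the flux and modeling of crowd dynamics
at the bottlenecks. arXiv:1503.02826.

\bibitem{AGS10}
B.~Andreianov, P.~Goatin and N.~Seguin.
Finite volume schemes for locally constrained conservation laws.
\emph{Numer. Math.}, 115:609--645, 2010.

\bibitem{AKR11}
B.~Andreianov, K.~H. Karlsen and N.~H. Risebro.
A theory of $L^1$-dissipative solvers for scalar conservation laws with
discontinuous flux. \emph{Arch. Ration. Mech. Anal.}, 201:27--86, 2011.

\bibitem{BC}
G.~Barles and E.~Chasseigne.
An illustrated guide of the modern approaches of Hamilton--Jacobi equations and
control problems with discontinuities. arXiv:1812.09197.

\bibitem{CS12}
C.~Canc\`es and N.~Seguin.
Error estimate for Godunov approximation of locally constrained conservation
laws. \emph{SIAM J. Numer. Anal.}, 50:3036--3060, 2012.

\bibitem{CFGM}
P.~Cardaliaguet, N.~Forcadel, T.~Girard and R.~Monneau.
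Conservation law and Hamilton--Jacobi equations on a junction: the convex case.
arXiv:2311.07177.

\bibitem{CG07}
R.~M. Colombo and P.~Goatin.
A well posed conservation law with a variable unilateral constraint.
\emph{J. Differential Equations}, 234:654--675, 2007.

\bibitem{CL83}
M.~G. Crandall and P.-L. Lions.
Viscosity solutions of Hamilton--Jacobi equations.
\emph{Trans. Amer. Math. Soc.}, 277:1--42, 1983.

\bibitem{CM80}
M.~G. Crandall and A.~Majda.
Monotone difference approximations for scalar conservation laws.
\emph{Math. Comp.}, 34:1--21, 1980.

\bibitem{CT80}
M.~G. Crandall and L.~Tartar.
Some relations between nonexpansive and order preserving mappings.
\emph{Proc. Amer. Math. Soc.}, 78:385--390, 1980.

\bibitem{DOW}
C.~De Lellis, F.~Otto and M.~Westdickenberg.
Minimal entropy conditions for Burgers equation.
\emph{Quart. Appl. Math.}, 62:687--700, 2004.

\bibitem{DMG14}
M.~L. Delle Monache and P.~Goatin.
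Scalar conservation laws with moving constraints arising in traffic flow
modeling: an existence result.
\emph{J. Differential Equations}, 257:4015--4029, 2014.

\bibitem{DMG17}
M.~L. Delle Monache and P.~Goatin.
Stability estimates for scalar conservation laws with moving flux constraints.
\emph{Netw. Heterog. Media}, 12:245--258, 2017.

\bibitem{FIM}
N.~Forcadel, C.~Imbert and R.~Monneau.
Germs for scalar conservation laws: the Hamilton--Jacobi equation point of view.
arXiv:2407.04318.

\bibitem{Harten}
A.~Harten.
High resolution schemes for hyperbolic conservation laws.
\emph{J. Comput. Phys.}, 49:357--393, 1983.

\bibitem{LP19}
T.~Liard and B.~Piccoli.
Well-posedness for scalar conservation laws with moving flux constraints.
arXiv:1801.04814.

\bibitem{Newell}
G.~F. Newell.
A simplified theory of kinematic waves in highway traffic, part I: General
theory. \emph{Transportation Res. B}, 27:281--287, 1993.

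\bibitem{Sylla}
A.~Sylla.
Influence of a slow moving vehicle on traffic: Well-posedness and approximation
for a mildly non-local model. arXiv:2405.02215.

\bibitem{Sylla2}
A.~Sylla.
A LWR model with constraints at moving interfaces. arXiv:2405.02526.

\end{thebibliography}

\end{document}
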